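\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}[1][Proof]%
   {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}%
   {\hspace*{\fill}$\square$\end{trivlist}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Modular Pairs, Rickart $*$-Rings \\ and Splitting Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modular pairs of closed subspaces of a Hilbert space obey two laws,
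known as M-symmetry and O-symmetry. It was shown in the 1960s that the
second law implies the first in every orthomodular lattice. This paper
shows that the converse fails, even for irreducible atomistic lattices
with the covering property. Counterexamples are obtained as a
three-generated subalgebra of the Hilbert lattice, as the projection
lattice of a Rickart $*$-ring, and as the lattice of all splitting
subspaces of a separable real inner product space.
\end{abstract}

\section{Introduction}\label{IntroSec}

The orthomodular lattice $\Cl(H)$ of closed subspaces of an
infinite-dimensional Hilbert space $H$ is not modular, but its modular
pairs are well-behaved. If $(a,b)$ is a modular pair, then so are
$(b,a)$ and $(b^{\perp},a^{\perp})$. These two properties are called
\emph{M-symmetry} and \emph{O-symmetry}. They go back to
Mackey~\cite{Mackey45}, and they also hold in the projection lattice of
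every von Neumann algebra~\cite{Topping67}.

Schreiner~\cite{Schreiner66} studied both properties in arbitrary
orthomodular lattices. He proved that O-symmetry implies M-symmetry,
and that for atomic lattices M-symmetry is equivalent to the exchange
property of atoms. This leaves the question whether M-symmetry implies
O-symmetry. Its atomic case asks whether every orthomodular AC-lattice
(atomistic, with the covering property) is O-symmetric,
see~\cite{MaedaM70}. As far as we know, both forms of the question have
remained open. We answer them in the negative, by constructing
irreducible orthomodular AC-lattices that are M-symmetric but not
O-symmetric. Such lattices are found in three settings.
\begin{enumerate}
\item[(1)] One is the projection lattice of a Rickart $*$-ring of
  bounded operators.

\item[(2)] One is a subalgebra of $\Cl(H)$, generated by three
  explicitly given subspaces. Consequently:
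\begin{itemize}
\item O-symmetry does not follow from the axioms of irreducible
  orthomodular AC-lattices together with all identities, or even all
  universal sentences, that hold in $\Cl(H)$;

\item a counterexample exists with the least possible number of
  generators.
\end{itemize}

\item[(3)] One consists of \emph{all} splitting subspaces of a separable
  real inner product space $E$, that is, of all subspaces $A$ with
  $E=A+A^{\perp}$.
\end{enumerate}

Point~(3) should be compared with two earlier results on splitting
subspaces.
\begin{itemize}
\item If they form a $\sigma$-complete lattice, then $E$ is a Hilbert
  space~\cite{CattaneoM86}, so that O-symmetry holds. Hence `lattice'
  cannot be strengthened to `$\sigma$-complete lattice' in~(3).

\item Pt\'ak and Weber~\cite{PtakW01} showed that they can form a
  lattice without $E$ being complete. In their example only the
  subspaces of finite dimension and the complements of these are
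  splitting. That lattice is modular, and thus O-symmetric.
\end{itemize}

\noindent In Hilbert space, O-symmetry is a form of the closed range
theorem. Purely algebraic versions of the related closed graph theorem
are known to fail~\cite{Saarimaki82}. What we need is a failure that is
compatible with all meets and joins being splitting. We achieve this by
producing the lattice from a ring of operators in which every kernel is
given by a projection. Our examples are not complete lattices, and the
question remains open for complete ones.

Section~\ref{PairsSec} collects what is needed about modular pairs in
lattices of subspaces, and about rings of operators with kernels.
Section~\ref{RickartSec} introduces the basic example and proves
points~(1) and~(2). Point~(3) requires a transfinite construction, which
occupies Section~\ref{SplitSec}. Some remaining questions are listed in
Section~\ref{ConclusionSec}.

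\section{Modular pairs and subspace logics}\label{PairsSec}

We begin with the lattice-theoretic notions,
following~\cite{Schreiner66,MaedaM70}. For orthomodular lattices in
general we refer to~\cite{Kalmbach83}.

\begin{definition}
\label{PairDef}
For elements $a,b$ of a lattice, the relations $\Mod(a,b)$ of being a
modular pair and $\Mod^{*}(a,b)$ of being a dual modular pair are
defined by:
$$\begin{array}{rcl}
\Mod(a,b) & \Longleftrightarrow &
  (c\vee a)\wedge b = c\vee(a\wedge b) \mbox{ for all } c\leq b; \\
\Mod^{*}(a,b) & \Longleftrightarrow &
  (c\wedge a)\vee b = c\wedge(a\vee b) \mbox{ for all } c\geq b.
\end{array}$$

\noindent An orthomodular lattice is called:
\begin{itemize}
\item M-symmetric, if $\Mod(a,b)$ implies $\Mod(b,a)$;

\item O-symmetric, if $\Mod(a,b)$ implies $\Mod(b^{\perp},a^{\perp})$;

\item an AC-lattice, if each element is the join of the atoms below it,
  and $a\vee p$ covers $a$ for each atom $p\not\leq a$;

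\item irreducible, if only $0$ and $1$ commute with all elements.
\end{itemize}
\end{definition}

Taking orthocomplements shows that $\Mod(a,b)$ is equivalent to
$\Mod^{*}(a^{\perp},b^{\perp})$.

Let $E$ be a real inner product space, not necessarily complete. We
write $\Sp(E)$ for the set of its splitting subspaces. These are exactly
the ranges of the \emph{projections} on $E$, that is, of the
self-adjoint idempotent linear maps. The projection with range $A$ is
written as $P_{A}$. If $A$ is splitting, then so is $A^{\perp}$, and
$A^{\perp\perp}=A$. Each finite-dimensional subspace $N$ is splitting.
So is $A+N$, being the orthogonal sum of $A$ and $P_{A^{\perp}}N$. A
one-dimensional subspace is called a \emph{line}.

\begin{definition}
\label{LogicDef}
A subspace logic on $E$ is a subset $L\subseteq\Sp(E)$ that contains $E$
and is closed under $\cap$ and $(-)^{\perp}$. It has enough lines if no
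non-zero vector of $E$ is orthogonal to all lines that belong to $L$.
\end{definition}

A subspace logic is an ortholattice, with meet $A\cap B$ and with join:
$$A\vee B \;=\; (A^{\perp}\cap B^{\perp})^{\perp}
  \;=\; (A+B)^{\perp\perp}.$$

\noindent This join equals $A+B$ whenever the latter is splitting. The
lattice is orthomodular, since $A\subseteq B$ implies
$B=A+(B\cap A^{\perp})$ for splitting $A$.

\begin{lemma}
\label{LineLem}
Let $L$ be a subspace logic on $E$.
\begin{enumerate}
\item If $A$ and the line $\RR\xi$ belong to $L$, then
  $A\vee\RR\xi=A+\RR\xi$ and $\RR P_{A}\xi\in L$.

\item If $L$ has enough lines, then it is an AC-lattice, whose atoms are
  its lines.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $A+\RR\xi$ is splitting, and so it is the join. The same
holds for $A^{\perp}+\RR\xi$, and thus
$\RR P_{A}\xi=A\cap(A^{\perp}+\RR\xi)$ is in $L$.

For the second point, a non-zero $A\in L$ is not orthogonal to some line
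$\RR\xi\in L$. Hence it contains the line $\RR P_{A}\xi\in L$. This
shows that the atoms are the lines. If $A\not\subseteq C$ in $L$, then
$A\cap(A\cap C)^{\perp}$ is non-zero by orthomodularity. It contains a
line of $L$, which lies in $A$ but not in $C$. Therefore $A$ is the join
of the lines below it. The covering property follows from the first
point.
\end{proof}

The next result adapts Mackey's description of dual modular
pairs~\cite[Theorem~III-6]{Mackey45} to logics that need not contain all
lines. The resulting M-symmetry is also an instance of Schreiner's
theorem on atomic lattices~\cite{Schreiner66}.

\begin{proposition}
\label{MackeyProp}
Let $L$ be a subspace logic with enough lines, and let $A,B\in L$. Then
$\Mod^{*}(A,B)$ holds in $L$ if and only if each line of $L$ below
$A\vee B$ is contained in $A+B$. In particular, $L$ is M-symmetric.
\end{proposition}

\begin{proof}
Assume $\Mod^{*}(A,B)$, and let $\ell\leq A\vee B$ be a line of $L$. We
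may suppose that $\ell\not\subseteq B$. For $C=B+\ell\in L$ we get:
$$(C\cap A)\vee B \;=\; C\cap(A\vee B) \;=\; C.$$

\noindent Hence $C\cap A\not\subseteq B$. This means that $A$ contains a
vector $\beta+\xi$ with $\beta\in B$ and $0\neq\xi\in\ell$. Thus
$\ell\subseteq A+B$.

Conversely, assume the condition on lines, and let $C\geq B$. Consider a
line $\RR\xi\in L$ below $C\cap(A\vee B)$. We can write
$\xi=\alpha+\beta$ with $\alpha\in A$ and $\beta\in B$. Then
$\alpha=\xi-\beta\in C\cap A$, so that $\RR\xi\leq(C\cap A)\vee B$. By
Lemma~\ref{LineLem} we obtain $C\cap(A\vee B)\leq(C\cap A)\vee B$. The
reverse inequality always holds.

The condition on lines is symmetric in $A$ and $B$. Hence $\Mod^{*}$ is
a symmetric relation, and so is $\Mod$.
\end{proof}

\begin{corollary}
\label{TestCor}
Let $L$ be a subspace logic on $E$ with enough lines. Suppose it
contains subspaces $A,B$ and a line $\ell$ with:
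$$A+B=E, \qquad A\cap B=0, \qquad
  \ell\not\subseteq A^{\perp}+B^{\perp}.$$

\noindent Then $\Mod(A^{\perp},B^{\perp})$ holds and $\Mod(B,A)$ fails,
so that $L$ is not O-symmetric.
\end{corollary}

\begin{proof}
Since $A+B=E$, Proposition~\ref{MackeyProp} gives $\Mod^{*}(A,B)$, which
is $\Mod(A^{\perp},B^{\perp})$. The line $\ell$ is below
$B^{\perp}\vee A^{\perp}=(A\cap B)^{\perp}=E$. Hence the same
proposition shows that $\Mod^{*}(B^{\perp},A^{\perp})$ fails.
\end{proof}

\subsection{Operator rings with kernels}\label{KernelSubsec}

Intersections of splitting subspaces need not be splitting. To obtain
subspace logics we use the classical passage from annihilators to
orthomodular lattices, see~\cite{Foulis60,Berberian72}. Recall that a
\emph{Rickart $*$-ring} is a ring with involution in which the right
annihilator of each element is generated, as a right ideal, by a
projection.

The linear maps $a\colon E\rightarrow E$ that have an adjoint
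$a^{*}\colon E\rightarrow E$ form a $*$-algebra. Those of finite rank
form a $*$-ideal $\Fin(E)$. It consists of the finite sums of maps
$\ip{-}{\eta}\xi$, for $\xi,\eta\in E$.

\begin{definition}
\label{KernelDef}
A unital $*$-algebra $\Alg$ of such maps has kernels if for each
$a\in\Alg$ the subspace $\ker a$ is the range of a projection in $\Alg$.
We write $L(\Alg)$ for the set of ranges of projections in $\Alg$.
\end{definition}

If $\Alg$ has kernels, then it is a Rickart $*$-ring: when $\ker a=pE$,
one has $ab=0$ iff $b=pb$. Moreover $L(\Alg)$, which is isomorphic to
the projection lattice of $\Alg$, is a subspace logic. Indeed, for
projections $p,q$ one has:
\begin{equation}
\label{MeetEqn}
pE\cap qE \;=\; \ker\big((1-p)+(1-q)\big),
\end{equation}

\noindent because
$\ip{(1-p)\xi+(1-q)\xi}{\xi}=\|(1-p)\xi\|^{2}+\|(1-q)\xi\|^{2}$.

\begin{lemma}
\label{PerturbLem}
If $\Lambda$ has kernels, then so has $\Lambda+\Fin(E)$.
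\end{lemma}

\begin{proof}
Let $t=a+\varphi$ with $a\in\Lambda$ and $\varphi\in\Fin(E)$, and let
$p\in\Lambda$ be the projection onto $\ker a$. The space
$N=\varphi^{*}E$ has finite dimension, and $\ker\varphi=N^{\perp}$.
Consider:
$$K \;=\; \ker t\cap\ker\varphi \;=\; \ker a\cap\ker\varphi
  \;=\; pE\cap(pN)^{\perp}.$$

\noindent It is the range of the projection $q=p-P_{pN}$. Since
$\ker\varphi$ has finite codimension in $E$, the space $K$ has finite
codimension in $\ker t$. Thus $\ker t$ is the orthogonal sum of $K$ and
the finite-dimensional space $N_{1}=\ker t\cap K^{\perp}$. The required
projection is $q+P_{N_{1}}\in\Lambda+\Fin(E)$.
\end{proof}

\section{Rickart $*$-rings and O-symmetry}\label{RickartSec}

Write $s$ for the identity function on $[0,1]$, and $Q=\RR(s)$ for the
field of rational functions. Let $R\subseteq Q$ be the subring of
functions without poles in $[0,1]$. The real measurable functions on
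$[0,1]$, modulo null functions, form a vector space $L^{0}$ over $Q$.
Inside it we have the Hilbert spaces:
$$H_{1}=L^{2}([0,1],ds) \;\subseteq\; H_{2}=L^{2}([0,1],s\,ds),$$

\noindent and this inclusion is continuous. From now on $H$ is the
orthogonal sum $H_{1}\oplus H_{2}$, so that:
$$\ip{(f,g)}{(h,k)} \;=\; \int_{0}^{1}(fh+sgk)\,ds.$$

\begin{definition}
\label{AdmissibleDef}
An $R$-submodule $V\subseteq H_{1}$ is called admissible if $1\in V$ and
$1\not\in sV$. In that case we write $E_{V}$ for the inner product space
$V\oplus V\subseteq H$.
\end{definition}

The smallest admissible module is $R$ itself. Each admissible module
contains the polynomials, and so $E_{V}$ is dense in $H$. The essential
feature of $E_{V}$ is that its two summands are the same vector space,
with different inner products.

Let $\Lambda$ be the algebra of matrices of the form below, with
$a,b,c,d\in R$. They act on columns, as bounded operators on $H$ that
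leave $E_{V}$ invariant. A direct calculation gives the adjoint:
\begin{equation}
\label{AdjointEqn}
\begin{pmatrix} a & sb \\ c & d \end{pmatrix}^{*}
\;=\;
\begin{pmatrix} a & sc \\ b & d \end{pmatrix}.
\end{equation}

\noindent Hence $\Lambda$ is a unital $*$-algebra of operators on
$E_{V}$.

\begin{lemma}
\label{MatrixLem}
For each $m\in\Lambda$ there are a projection $p\in\Lambda$ and a
$2\times 2$ matrix $n$ over $Q$ with $mp=0$ and $nm=1-p$. In particular
$\Lambda$ has kernels, on each space $E_{V}$.
\end{lemma}

\begin{proof}
Consider the rank of $m$ over $Q$. For rank~$0$ take $p=1$ and $n=0$,
and for rank~$2$ take $p=0$ and $n=m^{-1}$. For rank~$1$ the kernel of
$m$ in $Q^{2}$ is spanned by a pair $(u,v)$ of coprime polynomials. Put:
$$p \;=\; \frac{1}{u^{2}+sv^{2}}
  \begin{pmatrix} u^{2} & suv \\ uv & sv^{2} \end{pmatrix}.$$

\noindent This is an idempotent with range $Q\cdot(u,v)$. Hence $mp=0$.
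Also, $m$ and $1-p$ have the same kernel in $Q^{2}$, which yields $n$.
We check that $p\in\Lambda$.
\begin{itemize}
\item If $u(0)\neq0$, then $u^{2}+sv^{2}$ is positive on $[0,1]$,
  because $u$ and $v$ have no common zero.

\item If $u(0)=0$, write $u=su_{1}$. Then $v(0)\neq0$, so that
  $su_{1}^{2}+v^{2}$ is positive on $[0,1]$. Cancelling $s$ gives:
$$p \;=\; \frac{1}{su_{1}^{2}+v^{2}}
  \begin{pmatrix} su_{1}^{2} & su_{1}v \\ u_{1}v & v^{2} \end{pmatrix}.$$
\end{itemize}

\noindent In both cases $p\in\Lambda$, and $p$ is self-adjoint
by~(\ref{AdjointEqn}). Finally, the equations $mp=0$ and $nm=1-p$ show
that $m\xi=0$ iff $p\xi=\xi$, for all $\xi\in L^{0}\oplus L^{0}$.
\end{proof}

By Lemma~\ref{PerturbLem} we thus have a $*$-algebra with kernels:
$$\Alg_{V} \;=\; \Lambda+\Fin(E_{V}).$$

\noindent Its logic $L(\Alg_{V})$ contains the following three subspaces
of $E_{V}$:
$$X=\{(f,0)\mid f\in V\}, \qquad Y=\{(f,f)\mid f\in V\}, \qquad
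  \ell=\RR(1,0).$$

\noindent With the abbreviation $w=(1+s)^{-1}$, the first two have
projections:
$$P_{X}=\begin{pmatrix} 1 & 0 \\ 0 & 0\end{pmatrix}
\qquad\mbox{and}\qquad
P_{Y}=w\begin{pmatrix} 1 & s \\ 1 & s\end{pmatrix}.$$

\begin{theorem}
\label{MainThm}
Let $V$ be admissible. Every subspace logic $L$ on $E_{V}$ that contains
$X$, $Y$ and $\ell$ is an irreducible orthomodular AC-lattice, which is
M-symmetric but not O-symmetric. In particular this applies to the
projection lattice of the Rickart $*$-ring $\Alg_{V}$.
\end{theorem}

\begin{proof}
We have $P_{Y}(f,0)=(wf,wf)$. Starting from $\ell$ and projecting
repeatedly onto $Y$, $X$ and $X^{\perp}$, Lemma~\ref{LineLem}~(1) shows
that $L$ contains the lines spanned by:
$$(w^{n},w^{n}), \qquad (w^{n},0), \qquad (0,w^{n})
  \qquad\mbox{for } n\geq1. \eqno{(*)}$$

\noindent The function $w$ is injective and nowhere zero on $[0,1]$. By
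the Stone--Weierstrass theorem its positive powers span a uniformly
dense subspace of $C[0,1]$. Hence the vectors~$(*)$ span a dense
subspace of $H$, and $L$ has enough lines. It is thus an M-symmetric
AC-lattice, by Lemma~\ref{LineLem} and Proposition~\ref{MackeyProp}.

Suppose $C\in L$ commutes with all elements of $L$. Then each line of
$L$ lies in $C$ or in $C^{\perp}$. All vectors~$(*)$ have a positive
inner product with $(w,w)$, so either all of them lie in $C$ or all of
them lie in $C^{\perp}$. By density $C^{\perp}=0$ or $C=0$. Hence $L$ is
irreducible.

Clearly $X\cap Y=0$, and $X+Y=E_{V}$ since $(f,g)=(f-g,0)+(g,g)$. On the
other hand:
$$X^{\perp}=\{(0,g)\mid g\in V\} \qquad\mbox{and}\qquad
  Y^{\perp}=\ker P_{Y}=\{(-sg,g)\mid g\in V\}.$$

\noindent Therefore $X^{\perp}+Y^{\perp}=sV\oplus V$. This subspace does
not contain $\ell$, because $1\not\in sV$. By Corollary~\ref{TestCor},
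$L$ is not O-symmetric.
\end{proof}

\begin{example}
\label{WitnessEx}
The failure of $\Mod(Y,X)$ is witnessed by the hyperplane
$C=X\cap\ell^{\perp}$ of $X$. Indeed,
$(C\vee Y)^{\perp}=(X^{\perp}+\ell)\cap Y^{\perp}$ consists of the pairs
$(-sg,g)$ with $g\in V$ and $sg$ constant, and so it is zero. Hence:
$$(C\vee Y)\wedge X \;=\; X \;\neq\; C \;=\; C\vee(Y\wedge X).$$
\end{example}

\subsection{Subalgebras of the Hilbert lattice}\label{HilbertSubsec}

Each $t\in\Alg_{V}$ extends uniquely to a bounded operator
$\overline{t}$ on $H$, and $t\mapsto\overline{t}$ is an injective
$*$-homomorphism. For $\varphi\in\Fin(E_{V})$ the range of
$\overline{\varphi}$ is contained in $E_{V}$. We now take $V=R$, in
which case extension does not create new kernel vectors, apart from
limits of old ones.

\begin{proposition}
\label{EmbedProp}
Taking closures in $H$ gives an embedding of ortholattices
$L(\Alg_{R})\rightarrow\Cl(H)$.
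\end{proposition}

\begin{proof}
We first observe that $Q^{2}\cap H=E_{R}$. A rational function with a
pole in $(0,1]$ is not in $H_{2}$. Neither is one with a pole at $0$,
since $s\cdot s^{-2k}$ is not integrable for $k\geq1$.

Next we show that $\ker\overline{t}$ is the closure of $\ker t$, for
each $t=m+\varphi$ with $m\in\Lambda$ and $\varphi\in\Fin(E_{R})$. Let
$p,n$ be as in Lemma~\ref{MatrixLem}. The proof of
Lemma~\ref{PerturbLem} gives a projection $q$ with $tq=0$ and
$p-q\in\Fin(E_{R})$. Assume $\overline{t}\xi=0$, for $\xi\in H$. Then
$m\xi=-\overline{\varphi}\xi\in E_{R}$, and so:
$$(1-p)\xi \;=\; nm\xi \;\in\; Q^{2}\cap H \;=\; E_{R}.$$

\noindent Hence the vector
$\eta=\xi-\overline{q}\xi=(1-p)\xi+\overline{(p-q)}\,\xi$ is in $E_{R}$.
It satisfies $t\eta=0$. Moreover, $\overline{q}\xi$ is in the closure of
$qE_{R}\subseteq\ker t$. Thus $\xi$ is in the closure of $\ker t$. The
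other inclusion is obvious.

For a projection $p\in\Alg_{R}$, the closure of $pE_{R}$ is
$\overline{p}H$. Hence the closure map is injective and preserves
orthocomplements. It preserves meets by what we have just shown, because
equation~(\ref{MeetEqn}) holds both in $E_{R}$ and in $H$.
\end{proof}

\begin{corollary}
\label{ThreeCor}
In the Hilbert space $H=L^{2}([0,1],ds)\oplus L^{2}([0,1],s\,ds)$, the
three closed subspaces
$$H_{1}\oplus0, \qquad \{(f,f)\mid f\in H_{1}\}, \qquad \RR(1,0)$$

\noindent generate a subalgebra of $\Cl(H)$ that is an irreducible
orthomodular AC-lattice, and that is M-symmetric but not O-symmetric.
Every orthomodular lattice with at most two generators is O-symmetric.
\end{corollary}

\begin{proof}
These subspaces are the closures of $X,Y,\ell\in L(\Alg_{R})$. By
Proposition~\ref{EmbedProp} they generate an isomorphic copy of the
subalgebra of $L(\Alg_{R})$ generated by $X,Y,\ell$. This subalgebra is
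a subspace logic, to which Theorem~\ref{MainThm} applies.

The free orthomodular lattice on two generators is
$\mathrm{MO}_{2}\times2^{4}$, see~\cite{Kalmbach83}. It is modular, and
so all pairs are modular in each of its quotients.
\end{proof}

This is consistent with the O-symmetry of $\Cl(H)$. The sum of the first
two subspaces in Corollary~\ref{ThreeCor} is $H_{1}\oplus H_{1}$, a
proper dense subspace of $H$. Hence they do not form a dual modular pair
in $\Cl(H)$. They do form one in the subalgebra, since all its lines lie
in $H_{1}\oplus H_{1}$.

\section{Splitting subspaces and O-symmetry}\label{SplitSec}

So far the logic has been a selected family of splitting subspaces. The
goal of this section is an admissible module $V$ for which there are no
others, that is, for which $\Sp(E_{V})=L(\Alg_{V})$. Unwanted operators
are eliminated one at a time, by transfinite recursion. Spaces with few
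splitting subspaces were constructed before in~\cite{PtakW01}. Here the
algebra $\Lambda$ has to survive, and therefore we work with linear
independence over $Q$.

\begin{definition}
\label{TrivialDef}
Let $T\colon H_{1}\rightarrow H_{2}$ be a continuous linear map.
\begin{enumerate}
\item We call $T$ trivial if, for some $r\in Q$, the map
  $H_{1}\rightarrow L^{0}$ given by $f\mapsto Tf-rf$ has finite rank
  over $\RR$.

\item A tuple $(f_{1},\ldots,f_{n})$ in $H_{1}$ is $T$-free if the $2n$
  functions $f_{i}$ and $Tf_{i}$ are linearly independent over $Q$.
\end{enumerate}
\end{definition}

For instance, multiplication by $e^{s}$ is non-trivial, since $e^{s}-r$
is non-zero almost everywhere for each $r\in Q$. The next proof follows
a pattern that is familiar from the theory of locally linearly dependent
operators, see \textit{e.g.}~\cite{Larson88}.

\begin{lemma}
\label{FreeLem}
If $T$ is non-trivial, then there are $T$-free tuples of every length.
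\end{lemma}

\begin{proof}
Suppose not, and take a $T$-free tuple of maximal length, possibly
empty. Let $w_{1},\ldots,w_{k}$ list its members and their images under
$T$, and let $W\subseteq L^{0}$ be their span over $Q$. By maximality,
$f$ and $Tf$ are dependent over $Q$ modulo $W$, for each $f\in H_{1}$.
We show in two steps that $T$ is trivial.
\begin{itemize}
\item \emph{There is an $r\in Q$ with $Tf-rf\in W$ for all
  $f\in H_{1}$.}

For $f\not\in W$ there is a unique $r_{f}\in Q$ with $Tf-r_{f}f\in W$.
If $f,h$ are independent modulo $W$, then additivity of $T$ gives
$r_{f}=r_{f+h}=r_{h}$. The space $H_{1}$ contains an infinite
$Q$-independent family, such as the indicator functions of disjoint
intervals. Thus for $f,g\not\in W$ we can find an $h\in H_{1}$ outside
$W+Qf+Qg$, and then $r_{f}=r_{h}=r_{g}$. Call this common value $r$. The
claim extends to $f\in W\cap H_{1}$, by writing $f=(f+h)-h$ with
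$h\in H_{1}\setminus W$.

\item \emph{The map $f\mapsto Tf-rf$ has finite rank over $\RR$.}

Write $r=u/v$ with polynomials $u,v$. It suffices to prove the claim for
the continuous map $S\colon H_{1}\rightarrow H_{2}$ given by
$Sf=v\,Tf-uf$. Its range is contained in $W$. Let $C_{d}$ be the set of
$f\in H_{1}$ that satisfy an equation
$$p_{0}\,Sf \;=\; p_{1}w_{1}+\cdots+p_{k}w_{k},$$

\noindent with real polynomials $p_{j}$ of degree at most $d$, not all
zero. Independence of the $w_{j}$ forces $p_{0}\neq0$. The sets $C_{d}$
cover $H_{1}$ and are stable under real scalar multiplication. They are
also closed. To see this for a convergent sequence $f_{i}\rightarrow f$
in $C_{d}$, normalise the coefficient vectors of the equations to length
one, and pass to a subsequence along which these vectors converge and
$Sf_{i}\rightarrow Sf$ almost everywhere.

By Baire's theorem some $C_{d}$ contains a ball. Each $f\in H_{1}$ is
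then a difference of two members of $C_{d}$. Hence the coordinates of
$Sf$ with respect to $w_{1},\ldots,w_{k}$ are rational functions with
numerators of degree at most $2d$. Let $N$ be a finite-dimensional real
subspace of the range of $S$. Choose $2d+1$ real points that are not
poles of any coordinate of a member of a fixed basis of $N$. Evaluating
the coordinates at these points gives an injective linear map
$N\rightarrow\RR^{k(2d+1)}$. Therefore $S$ has rank at most $k(2d+1)$.
\end{itemize}

\noindent This contradicts the assumption on $T$.
\end{proof}

We write $\cont=2^{\aleph_{0}}$, and use the following theorem of
Mycielski~\cite{Mycielski64}, see
also~\cite[Theorem~19.1]{Kechris95}. Let $Z$ be a non-empty Polish space
without isolated points, and let $N_{n}\subseteq Z^{n}$ be meagre, for
each $n\geq1$. Then there is a subset of $Z$ of cardinality $\cont$ in
which no tuple of $n$ distinct points belongs to $N_{n}$, for any $n$.

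\begin{lemma}
\label{AvoidLem}
Let $T$ be non-trivial, and let $W\subseteq L^{0}$ be a $Q$-subspace of
dimension less than $\cont$. Then there is an $f\in H_{1}$ such that $f$
and $Tf$ are independent over $Q$ modulo $W$.
\end{lemma}

\begin{proof}
Let $G_{n,d}(f_{1},\ldots,f_{n})$ be the Gram determinant, in $H_{2}$,
of the functions $s^{j}f_{i}$ and $s^{j}Tf_{i}$, for $1\leq i\leq n$ and
$0\leq j\leq d$. Clearing denominators shows that an $n$-tuple is
$T$-free iff $G_{n,d}$ is non-zero at it for every $d$.

The function $G_{n,d}$ is continuous on $H_{1}^{n}$, and its restriction
to each affine line is a polynomial. By Lemma~\ref{FreeLem} it is
non-zero at some point. Considering the lines through that point, we see
that its zero set has empty interior. Hence the $n$-tuples that are not
$T$-free form a meagre subset of $H_{1}^{n}$.

Mycielski's theorem gives a set $D\subseteq H_{1}$ of cardinality
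$\cont$ in which all tuples of distinct elements are $T$-free. The
spaces $Qf+Q\,Tf$, for $f\in D$, are then two-dimensional, and their sum
is direct. If each of them contained a non-zero element of $W$, then $W$
would have dimension at least $\cont$. So one of them meets $W$ only in
$0$, as required.
\end{proof}

\begin{proposition}
\label{RigidProp}
There is an admissible module $V$ with the following property. If
$T\colon H_{1}\rightarrow H_{2}$ is continuous and linear, and
$TV\subseteq V$, then the restriction of $T$ to $V$ is the sum of a
multiplication by an element of $R$ and a linear map $V\rightarrow V$ of
finite rank.
\end{proposition}

\begin{proof}
Since $H_{1}$ and $H_{2}$ are separable, the non-trivial maps can be
listed as $(T_{\alpha})_{\alpha<\cont}$, with repetitions allowed. Using
Lemma~\ref{AvoidLem} we choose $f_{\alpha}\in H_{1}$ by recursion, such
that $f_{\alpha}$ and $T_{\alpha}f_{\alpha}$ are independent modulo the
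$Q$-span of $1$ and of all $f_{\beta},T_{\beta}f_{\beta}$ with
$\beta<\alpha$. The whole family consisting of $1$, the $f_{\alpha}$ and
the $T_{\alpha}f_{\alpha}$ is then independent over $Q$. Put:
$$V \;=\; R\cdot1+\sum_{\alpha<\cont}R\cdot f_{\alpha}.$$

\noindent Independence and $s^{-1}\not\in R$ give $1\not\in sV$, so that
$V$ is admissible. Independence also gives
$T_{\alpha}f_{\alpha}\not\in V$, for each $\alpha$.

Hence a map $T$ with $TV\subseteq V$ must be trivial. Choose $r\in Q$
such that $\varphi(f)=Tf-rf$ has finite rank. Then $\varphi$ vanishes on
some non-zero real linear combination $f=\sum c_{\alpha}f_{\alpha}$.
Thus $rf=Tf\in V$. Comparing coordinates yields $rc_{\alpha}\in R$ for
all $\alpha$, and so $r\in R$. It follows that $\varphi V\subseteq V$.
\end{proof}

\begin{theorem}
\label{SplitThm}
There is a separable real inner product space whose splitting subspaces
form an irreducible orthomodular AC-lattice that is M-symmetric but not
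O-symmetric.
\end{theorem}

\begin{proof}
Take $E_{V}$, with $V$ as in Proposition~\ref{RigidProp}. By
Theorem~\ref{MainThm} it suffices to show that each projection $P$ on
$E_{V}$ belongs to $\Alg_{V}$.

Being a contraction, $P$ extends to a bounded operator on
$H=H_{1}\oplus H_{2}$. Its four matrix entries are continuous maps
$H_{j}\rightarrow H_{i}$. Via the continuous inclusion
$H_{1}\subseteq H_{2}$ each of them gives a continuous map
$H_{1}\rightarrow H_{2}$, which sends $V$ into $V$. By
Proposition~\ref{RigidProp} we can write $P=m+\varphi$ on $E_{V}$, where
$m=(m_{ij})$ is a matrix over $R$ and $\varphi$ has finite rank.

Put $\delta=m_{12}-s\,m_{21}$, and consider the bilinear form on $E_{V}$
given by:
$$\beta(\xi,\eta) \;=\; \ip{m\xi}{\eta}-\ip{\xi}{m\eta}
  \;=\; \int_{0}^{1}\delta\,(\xi_{2}\eta_{1}-\xi_{1}\eta_{2})\,ds.$$

\noindent Since $P$ is self-adjoint, $\beta$ vanishes on $N\times N$,
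where $N=\ker\varphi$ has finite codimension. Suppose $\delta\neq0$.
Then $\beta$ is non-degenerate, because $\delta$ is non-zero almost
everywhere and $V$ is dense in $H_{1}$. Hence $\xi\mapsto\beta(\xi,-)$
embeds $N$ in the dual of the finite-dimensional space $E_{V}/N$. This
is impossible, as $N$ has infinite dimension.

Thus $m_{12}=s\,m_{21}$. This means that $m\in\Lambda$, and that
$m=m^{*}$ by~(\ref{AdjointEqn}). Then $\varphi=P-m$ is self-adjoint too,
and so it belongs to $\Fin(E_{V})$. We conclude that $P\in\Alg_{V}$.
\end{proof}

\section{Conclusions}\label{ConclusionSec}

Of the two symmetries of modular pairs in Hilbert space, M-symmetry is a
consequence of orthomodularity, atomicity and the covering property. We
have shown that O-symmetry is not. It can fail for three-generated
subalgebras of the Hilbert lattice, for projection lattices of Rickart
$*$-rings, and for the full lattice of splitting subspaces of an inner
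product space. In each case the cause is the same: the space is the sum
of two subspaces $X$ and $Y$ with zero intersection, but it is not the
sum of $X^{\perp}$ and $Y^{\perp}$.

The following questions are not answered by these examples.
\begin{itemize}
\item Is every \emph{complete} orthomodular AC-lattice O-symmetric? For
  real inner product spaces $E$ there is no counterexample of the form
  $\Sp(E)$, by~\cite{CattaneoM86}. Over other fields there exist
  non-classical Hermitian spaces whose orthogonally closed subspaces are
  all splitting~\cite{Keller80}, and a counterexample would have to be
  sought among such spaces.

\item If the projection lattice of a \emph{Baer} $*$-ring is
  M-symmetric, must it be O-symmetric? For Rickart $*$-rings the answer
  is negative, by Theorem~\ref{MainThm}.

\item Which orthomodular lattices are of the form $\Sp(E)$, for a real
  inner product space $E$? Theorem~\ref{SplitThm} shows that there are
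  others besides modular lattices and Hilbert lattices.
\end{itemize}

\end{document}
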